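\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{C}^*_{CE}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\GC}{GC}
\DeclareMathOperator{\Gra}{Gra}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
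\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Graph characteristic classes of arbitrary smooth fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Prigge extended Kontsevich's characteristic classes to framed bundles with trivial cohomological monodromy and closed fibres of dimension at least three. We remove all three assumptions, and we show that the resulting partition function gives real models for the fibrewise configuration spaces. The main new ingredient is an exact vanishing theorem for hidden faces.
\end{abstract}

\section{Introduction}

Kontsevich \cite{Ko94} showed that integrals over fibrewise configuration spaces turn graph cocycles into characteristic classes of framed bundles of punctured homology spheres. Watanabe \cite{Wa09,Wa18} used these classes to detect new rational homotopy in diffeomorphism groups of discs. Prigge \cite{Pr25} recently carried the construction over to bundles $\pi:E\to B$ with a closed fibre $M$. Starting from the graph complex of Campos and Willwacher \cite{CW23}, he obtains a natural map from the Chevalley--Eilenberg complex of a dg Lie algebra of decorated graphs to the de Rham complex $\Omega(B)$. He makes three assumptions: the vertical tangent bundle is framed, $\pi_1(B)$ acts trivially on $H^*(M;\R)$, and $\dim M>2$.

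These assumptions exclude all manifolds that are not parallelizable, and they usually exclude the universal bundle even when $M$ is parallelizable. Parts of a more general theory are known. For homology spheres and discs, the dependence on a framing can be cancelled by a correction term \cite{BC98,KT99,Wa18}. The configuration spaces of a single unframed manifold are treated in \cite{CW23,CDIW}. For fibrations, Berglund and Zeman \cite{BZ22} account for monodromy by group cohomology with coefficients in a Chevalley--Eilenberg complex, and the shape of our answer is modelled on theirs. In this paper we construct graph characteristic classes for all smooth bundles with closed fibres.

\medskip
We begin with an informal description of the graph complex. Let $M$ be a closed oriented manifold of dimension $d\geq1$, not necessarily connected, and put $H=H^*(M;\R)$. To treat framed and unframed bundles together, we fix a compact Lie group $K$ with a homomorphism $K\to SO(d)$ and consider bundles with a $K$-structure on the vertical tangent bundle. The group $K=1$ gives framed bundles, and $K=SO(d)$ gives all oriented bundles. The vertices of our graphs are decorated by elements of $H$ and of $H^*(BK;\R)$. The differential cuts and contracts edges as in \cite{CW23}, and it has two further terms. For even $d$ it replaces a loop by the Euler class. For odd $d$ it contracts $2j+1$ parallel edges and inserts $(p/4)^j$, where $p$ is the top Pontryagin class. The dual of the space of connected graphs is a dg Lie algebra $\GC^K_H$, and we put
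\[\fg=\mathfrak{osp}^{<0}_H\ltimes\GC^K_H,\qquad \cA=\CE(\fg).\]
Fix a $K$-structure $\tau$ on $M$, and let $\Gamma\subset GL(H)$ be the image of the group of diffeomorphisms that preserve $\tau$ up to concordance. A bundle with fibre $(M,\tau)$ has a monodromy cover $\tB\to B$, which is a principal $\Gamma$-bundle.

\begin{thmL}[Theorem \ref{thm:Z}]\label{A}
For every smooth bundle $E\to B$ with $K$-structure and fibre $(M,\tau)$, configuration space integrals define a $\Gamma$-equivariant map of cdgas
\[Z_E:\cA\longrightarrow\Omega(\tB).\]
Up to equivariant homotopy it is independent of all choices and natural under pullback.
\end{thmL}

For $B$ a point this gives a Maurer--Cartan element $z\in\fg$. Let $\fg_M=\fg^z\langle0\rangle$ be the twisted dg Lie algebra, truncated to negative degrees and cocycles of degree zero. The group $\Gamma$ fixes only the gauge class of $z$, so it need not act on $\fg_M$. It does act on a canonical replacement of $\CE(\fg_M)$.

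\begin{thmL}[Theorem \ref{thm:I}, Propositions \ref{prop:compare} and \ref{prop:examples}]\label{B}
There is a non-negatively graded quotient cdga $\cA_M$ of $\cA$, with an action of $\Gamma$ and a quasi-isomorphism $\cA_M\to\CE(\fg_M)$, such that $Z_E$ induces a ring homomorphism
\[I:H^*(\Gamma;\cA_M)\longrightarrow H^*(B;\R)\]
that is independent of all choices and natural under pullback. For $K=SO(d)$ we obtain
\[I:H^*(\Gamma;\cA_M)\longrightarrow H^*(B\Diff^+(M);\R)\]
for every closed oriented manifold $M$. Moreover:
\begin{itemize}
\item[(i)] under the assumptions of \cite{Pr25}, the construction gives the classes of that paper;
\item[(ii)] the image of $I$ contains all generalized Miller--Morita--Mumford classes, and so $I$ is onto in the stable range for $M=\#^g(S^n\times S^n)$, $n\neq2$;
\item[(iii)] $I$ is onto in all degrees for the tori of dimension at most three.
\end{itemize}
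\end{thmL}

\begin{rem}
Orientability is not a restriction on the existence of the classes. The orientation cover $M$ of any closed manifold $N$ is canonically oriented, so there is a homomorphism $\Diff(N)\to\Diff^+(M)$, and Theorem \ref{B} gives classes on $B\Diff(N)$.
\end{rem}

Without a framing, the difficulty lies in the boundary faces where three or more points collide. Each of them could contribute a characteristic form of the vertical tangent bundle. Khoroshkin and Willwacher \cite{KW} studied the generating series of these contributions by equivariant localization. They showed that it is \emph{gauge equivalent} to the series that encodes the two extra terms of our differential. We show that for a suitable angular form no gauge transformation is needed.

\begin{thmL}[Theorem \ref{thm:vanish}]\label{C}
Let $\psi$ be the Mathai--Quillen angular form of an oriented Euclidean vector bundle with metric connection. For every graph with at least three vertices and no loops, the product of the forms $\psi$ along its edges has zero fibre integral over the space of configurations modulo translations and dilations. This holds in every rank and on the level of differential forms.
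\end{thmL}

The proof uses Schwinger parameters. For flat space this method is due to Balduf and Gaiotto \cite{BG24} and to Wang and Williams \cite{WW24}, and its relation to Pfaffian forms is due to Balduf and Hu \cite{BH25}. Our addition is to include the curvature.

Prigge also expected his partition function to extend to a relative model for the fibrewise configuration spaces $\Conf_X(E)$ \cite[Sect.~6]{Pr25}. We prove this for each finite set $X$, again for all bundles. Write $\cA(X)$ for the complex of graphs with external vertices $X$, and $\tE$ for the pullback of $E$ to $\tB$.

\begin{thmL}[Theorem \ref{thm:model}]\label{D}
Integration is a $\Gamma$-equivariant quasi-isomorphism of $\Omega(\tB)$-algebras $\Omega(\tB)\otimes_{\cA}\cA(X)\to\Omega(\Conf_X(\tE))$.
\end{thmL}

\begin{rem}
Prigge's expectation includes compatibility with the action of the Fulton--MacPherson operad, which we do not prove. Nor do we determine the kernel or the image of $I$ in general.
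\end{rem}

\section{Preliminaries}

All coefficients are real and all differentials have degree $+1$. Bases of bundles are smooth manifolds, not necessarily compact. Integration along an oriented $n$-dimensional fibre is an operator of degree $-n$ that acts from the left and obeys the Koszul sign rule. With the outward normal first in the orientation of the boundary, this means
\begin{equation}\label{stokes}
\int(\alpha\wedge\pi^*\beta)=\Big(\int\alpha\Big)\wedge\beta,\qquad (-1)^n\,\dd\int\alpha=\int\dd\alpha-\int_\partial\alpha .
\end{equation}

We identify $R=H^*(BK)$ with the ring of invariant polynomials on the Lie algebra of $K$. Let $e\in R$ be the Euler class, which is zero for odd $d$. For $d=2r+1$ let $p\in R$ be the Pontryagin class $p_r$, with $p_0=1$. Define $\lambda_k\in R$ by
\begin{equation}\label{lambda}
\lambda_1=1,\ \ \lambda_k=0\ (k\neq1)\quad\text{for even $d$},\qquad \lambda_{2j}=0,\ \ \lambda_{2j+1}=(p/4)^j\quad\text{for odd $d$}.
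\end{equation}

A $K$-structure on $E\to B$ is a principal $K$-bundle $P\to E$ with an isomorphism $P\times_K\R^d\cong T_\pi E$. We say that the fibre is $(M,\tau)$ if each $E_b$ admits a diffeomorphism from $M$ that pulls its $K$-structure back to one concordant to $\tau$. The isomorphisms $H\cong H^*(E_b)$ induced by such diffeomorphisms are the points of $\tB$.

\subsection{Compactified configuration spaces}\label{sec:FM}

We use the following standard facts \cite{AS94,BT94,Si04}. For a finite set $V$, the space $\Conf_V(E)$ of injections of $V$ into the fibres of $E$ is the interior of a smooth bundle $\FM_E[V]\to B$ whose fibres are compact manifolds with corners. The forgetful maps extend smoothly. The space $\FM_E[2]$ is the oriented blow-up of the diagonal in $E\times_BE$. We identify its boundary with $S(T_\pi E)$ by the direction from the first point to the second.

The faces of codimension one correspond to the subsets $A\subset V$ with $|A|\geq2$. The open face of $A$ is a bundle over $\Conf_{V/A}(E)$. Its fibre is the space of configurations $(y_a)_{a\in A}$ in the vertical tangent space at the collision point, modulo translations and dilations. On this face the map to $\FM_E[\{u,v\}]$ is given by the direction of $y_v-y_u$ if $u,v\in A$, and it factors through $\Conf_{V/A}(E)$ otherwise. Finally, $\FM_E[X\sqcup V]\to\FM_E[X]$ is a smooth bundle over the open subset $\Conf_X(E)$, and the faces of its fibres are those with $|A\cap X|\leq1$.

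\subsection{Graph complexes}

Put $\langle x,y\rangle=\int_Mxy$ for $x,y\in H$. The diagonal class $\Delta\in H\otimes H$ is determined by
\begin{equation}\label{Delta}
\int_1\int_2\Delta\, x_1y_2=\langle x,y\rangle ,
\end{equation}
where subscripts indicate the tensor factor. It is $(-1)^d$-symmetric. Let $\fo=\mathfrak{osp}^{<0}_H$ be the Lie algebra of endomorphisms $f$ of negative degree with $\langle fx,y\rangle+(-1)^{|f||x|}\langle x,fy\rangle=0$. It annihilates $1$ and $\Delta$. Let $F_{\rm univ}\in\CE(\fo)\otimes\fo$ be the universal Maurer--Cartan element.

\begin{defn}
For a finite set $V$, let $\Gra(V)$ be the graded commutative $\CE(\fo)$-algebra generated by the following data. For each $v\in V$ there is a copy of the algebra $R$, with elements $c_v$, and a copy of the vector space $H$, with elements $x_v$ and the relation $1_v=1$. For $u,v\in V$, possibly equal, there is an edge $s_{uv}=(-1)^ds_{vu}$ of degree $d-1$. The differential is
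\[\dd c_v=0,\qquad \dd x_v=(F_{\rm univ}\,x)_v,\qquad \dd s_{uv}=-\Delta_{uv}\ \ (u\neq v),\qquad \dd s_{vv}=e_v-\Delta_{vv}.\]
For $u\neq v$ the \emph{residue} $\Res_{v\to u}:\Gra(V)\to\Gra(V\setminus v)$, of degree $1-d$, is defined in two steps. First substitute $s_{uv}\mapsto\sigma+s_{uu}$, where $\sigma$ is a new variable of degree $d-1$, and rename $v$ as $u$ in all other generators. Then apply the map $L_\sigma(\sigma^kb)=(\lambda_k)_u\,b$.
\end{defn}

We write graphs as formal integrals, which fixes all signs.

\begin{defn}
For a finite set $X$, let $\cA(X)$ be spanned by the expressions
\[\int_V\gamma=\int_{v_1}\cdots\int_{v_n}\gamma,\qquad\gamma\in\Gra(X\sqcup V),\quad n\geq0,\]
which are linear in $\gamma$. The symbols $\int_v$ have degree $-d$ and commute in the graded sense, and the \emph{internal} vertices $v_i$ may be renamed. The product is $\int_V\gamma\cdot\int_{V'}\gamma'=(-1)^{d|V'||\gamma|}\int_V\int_{V'}\gamma\gamma'$, and the differential is
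\begin{equation}\label{diff}
(-1)^{d|V|}\,\dd\int_V\gamma=\int_V\dd\gamma+\sum_{\{u,v\}}\int_{V\setminus v}\Res_{v\to u}\gamma .
\end{equation}
The sum is over the two-element subsets of $X\sqcup V$ that meet $V$. The letter $v$ denotes an internal member of the subset, and the sign of $\int_{V\setminus v}$ is fixed by $\int_V=\int_{V\setminus v}\int_v$. We put $\cA=\cA(\emptyset)$.
\end{defn}

We check in Appendix \ref{app} that $\cA(X)$ is a cdga. The group $\Gamma$ acts on it through $H$.

\subsection{Complete dg Lie algebras}\label{sec:Lie}

The algebra $\cA$ is free on the space $\cG$ spanned by the connected graphs and the generators of $\CE(\fo)$. The differential of a generator is linear plus quadratic. Hence $\cA=\CE(\fg)$ for a dg Lie algebra $\fg=\fo\ltimes\GC^K_H$, with $\fg^{1-j}$ dual to $\cG^j$.

Give size $4d$ to an edge, $1$ to a vertex, $1+|x|$ to a decoration $x\in H$ and $|c|$ to a decoration $c\in R$. Give size $j$ to the generators dual to $\fo^{-j}$. The generators of size at most $k$ span a finite-dimensional $\Gamma$-stable subspace $\cG_k$, and $\dd\cG_k$ involves only $\cG_{k-1}$. So $\fg$ is the limit of a tower of surjections of finite-dimensional nilpotent dg Lie algebras $\fg_k$, and $\cA$ is the union of the $\CE(\fg_k)$.

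Maps of cdgas $\cA\to\R$ are Maurer--Cartan elements of $\fg$. The gauge group $\cU=\lim\exp(\fg_k^0)$ acts on them. A map of cdgas $\cA\to\Omega(\R)$ is a path of Maurer--Cartan elements whose velocity is an infinitesimal gauge transformation. Integrating this transformation in each $\exp(\fg^0_k)$ shows that the path stays in one $\cU$-orbit.

\section{Models for fibre bundles}

Let $\cH\to B$ be the bundle of fibre cohomology groups, with its flat Gauss--Manin connection $\nabla$ and its flat pairing. We extend the pairing $\Omega(B)$-bilinearly.

\begin{defn}
A \emph{model} of $E$ consists of an $\Omega(B)$-linear map $\phi:\Omega(B;\cH)\to\Omega(E)$ of degree zero and an element $F\in\bigoplus_{j\geq2}\Omega^j(B;\End^{1-j}\cH)$ such that:
\begin{itemize}
\item[(M1)] for $x\in\cH_b$, the form $\phi(x)|_{E_b}$ is closed and represents $x$;
\item[(M2)] $\dd\phi=\phi D$, where $D=\nabla+F$;
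\item[(M3)] $\int\phi(x)\wedge\phi(y)=\langle x,y\rangle$.
\end{itemize}
\end{defn}

By (M1) we have $\phi(1)=1$. By (M3) the map $\phi$ is injective, so $D^2=0$. Differentiating (M3) shows that $F$ is skew for the pairing. Thus over $\tB$ it is a Maurer--Cartan element of $\Omega(\tB)\otimes\fo$. For trivial monodromy these are the models of \cite[Sect.~3]{Pr25}. We need a relative existence statement with no condition on the monodromy.

\begin{prop}\label{prop:model}
Let $B_0\subset B$ be closed, possibly empty. Every model over a neighbourhood of $B_0$ agrees near $B_0$ with a model over $B$.
\end{prop}

\begin{proof}
Choose a horizontal distribution and a fibrewise metric. Then $\Omega(E)$ is graded by the degree along $B$, and $\dd$ is the vertical differential $\dd_v$ plus terms that raise this degree. Fibrewise Hodge theory gives an $\Omega(B)$-linear operator $h$ with $a=\dd_vha$ whenever $a$ is fibrewise exact. It preserves smoothness because the spaces of harmonic forms have constant dimension.

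With a cut-off function on $B$, glue the given $\phi$ to the inclusion of the harmonic forms and the given $F$ to zero. Then (M1) holds. The error $\epsilon=\dd\phi-\phi D$ is $\Omega(B)$-linear, vanishes near $B_0$, and satisfies
\[\dd\epsilon+\epsilon D=-\phi D^2 .\]
Write $\epsilon=\epsilon_k+\epsilon_{k+1}+\cdots$ and $\phi=\phi_0+\phi_1+\cdots$ by degree along $B$. By (M1) we can take $k\geq1$. In degrees $\leq k$ the left side above consists only of $\dd_v\epsilon_k$, while no non-zero element in the image of $\phi_0$ is fibrewise exact. Looking at the lowest term of $D^2$, we see that $D^2$ vanishes in degrees $\leq k$ and that $\dd_v\epsilon_k=0$. Hence
\[\epsilon_k=\phi_0G+\dd_vs,\qquad G\in\Omega^k(B;\End^{1-k}\cH),\quad s=h(\epsilon_k-\phi_0G).\]
For $k=1$ we have $G=0$, by the definition of $\nabla$. Replacing $(\phi,F)$ by $(\phi-s,F+G)$ removes $\epsilon_k$, preserves (M1) and changes nothing near $B_0$. As $\epsilon_k=0$ for $k>d+1$, finitely many steps achieve (M2).

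Now write $\int\phi(x)\wedge\phi(y)=\langle x,(1+N)y\rangle$. The operator $N$ is self-adjoint, vanishes near $B_0$ and has positive degree along $B$, so it is nilpotent. With $g=(1+N)^{-1/2}$, replace $\phi$ by $\phi g$ and $D$ by $g^{-1}Dg$. This achieves (M3), and it changes $D$ only in form degrees $\geq2$.
\end{proof}

\section{Propagators}

\subsection{Angular forms and hidden faces}

Let $W$ be an oriented Euclidean vector bundle with a metric connection of curvature $\cR$. The Thom form of Mathai and Quillen \cite{MQ86} is
\[\Th_W=\mathrm{const}\cdot\mathrm{Ber}\,\exp\big(-\tfrac12|y|^2+\theta^t\nabla y-\tfrac12\theta^t\cR\,\theta\big).\]
Here $y$ is the fibre coordinate and $\theta$ a vector of odd variables, both in an oriented orthonormal frame, and $\mathrm{Ber}$ takes the coefficient of the product of all $\theta_a$. The form is closed, has fibre integral $1$ and is multiplicative in direct sums. Its restriction to the zero section is the Euler form. Define the \emph{angular form} by integrating along rays:
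\[\psi(y)=\int_{t\in(0,\infty)}\Th_W(ty),\qquad y\neq0 .\]
It is pulled back from the sphere bundle $S(W)$. We denote Chern--Weil forms by the same letters as the corresponding polynomials.

\begin{lem}\label{lem:psi}
If $W$ has rank $d$, then $\dd\psi=-e$, $\psi(-y)=(-1)^d\psi(y)$ and $\int_{S^{d-1}}\psi^k=\lambda_k$.
\end{lem}

\begin{proof}
The first identity follows from \eqref{stokes} and the second from $\Th_W(-y)=(-1)^d\Th_W(y)$. The third is clear for $k\leq1$, and hence for even $d$. For $d=1$ it holds because $\psi(\pm1)=\pm\frac12$.

Let $d=2r+1\geq3$. The form $\psi$ arises by substituting the curvature into an $SO(d)$-equivariant form on the sphere. So $\int\psi^k$ is an invariant polynomial in $\cR$, and it can be computed in the cohomology of the universal sphere bundle $BSO(2r)\to BSO(2r+1)$. The class of $\psi$ is odd under the antipodal map and has fibre integral $1$, so it is half the Euler class in $H^{2r}(BSO(2r))$. Its square is $p/4$, and \eqref{lambda} follows.
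\end{proof}

The next lemma is the standard Gaussian integral behind the Gauss equation.

\begin{lem}\label{lem:gauss}
Let $W'\subset W$ be an oriented subbundle with orthogonal complement $W''$ and second fundamental form $\beta$, a $1$-form with values in $\mathrm{Hom}(W',W'')$. Let $\cR''$ be the $W''$-block of $\cR$. The integral of $\Th_W$ along the fibres of $W'$ is a constant multiple of $\Pf(\cR''+\beta\beta^t)$, which is read as zero in odd rank.
\end{lem}

\begin{proof}
In an adapted frame, the exponent on $W'$ is $-\frac12|y|^2+\theta'^t\nabla'y+\theta''^t\beta y-\frac12\theta^t\cR\theta$. Only the second term contains $\dd y$. The fibre integral therefore selects its top power, which uses up all the variables $\theta'$. What remains is
\[\int\exp\big(-\tfrac12|y|^2+\theta''^t\beta y-\tfrac12\theta''^t\cR''\theta''\big)\,\dd y=\mathrm{const}\cdot\exp\big(-\tfrac12\theta''^t(\cR''+\beta\beta^t)\theta''\big).\qedhere\]
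\end{proof}

\begin{thm}\label{thm:vanish}
Let $W\to N$ have rank $d\geq1$. Let $G$ be a graph without loops on a set $A$ of $n\geq3$ vertices, with edges $(u_i,v_i)$ for $1\leq i\leq m$. Multiple edges are allowed. Then
\[\int\prod_{i=1}^m\psi(y_{v_i}-y_{u_i})=0\quad\text{in }\Omega(N),\]
where we integrate over the configurations $(y_a)_{a\in A}$ in the fibres of $W$ modulo translations and dilations.
\end{thm}

\begin{proof}
If $G$ is disconnected, translating one component gives a vertical tangent vector that annihilates the integrand. It is not tangent to the dilations because $n\geq3$, so the integral vanishes. Assume that $G$ is connected, and put $\ell=m-n+1$.

\emph{Step 1: Schwinger parameters.} Let $L_1\subset\R^m$ be the image of the coboundary map $\R^A\to\R^m$. The differences $y_i=y_{v_i}-y_{u_i}$ identify $W^A$ modulo translations with $W\otimes L_1$. By the definition of $\psi$, our integral is, up to sign, the integral of $\prod_i\Th_W(t_iy_i)$ over the quotient of $(0,\infty)^m\times(W\otimes L_1)$ by $(t,y)\sim(t/r,ry)$ for $r>0$. This integral converges absolutely. Indeed, after the substitution $t_i\mapsto t_i/|y_i|$ the integrand extends smoothly to the product of $[0,\infty)^m$ with the compactified configuration space, and it has Gaussian decay in $t$. We may therefore use the slice $\Sigma=\{\sum t_i=1\}$ and integrate over $y$ first.

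Put $\mathbf t=\mathrm{diag}(t_i)$ and $L_t=\mathbf tL_1$, a subbundle of the trivial bundle $\R^m$ over $\Sigma$. The inner integral is the integral of $\Th_{W\otimes\R^m}$ along the subbundle $W\otimes L_t$ over $N\times\Sigma$. Let $P$ and $Q$ be the orthogonal projections of $\R^m$ onto $L_t$ and $L_t^\perp$, and let $\alpha=\mathrm{diag}(\dd t_i/t_i)$. The second fundamental form of $L_t$ is $Q\alpha P$. By Lemma \ref{lem:gauss}, the inner integral is a constant multiple of
\begin{equation}\label{Pf}
\Pf(\cR\otimes1+1\otimes S),\qquad S=Q\alpha P\alpha Q,
\end{equation}
where $S$ is a skew matrix of $2$-forms on $\Sigma$ acting on the rank $\ell$ bundle $L_t^\perp$.

\emph{Step 2: the Pfaffian.} Since $\alpha$ is diagonal, $\alpha\wedge\alpha=0$, and so $S=-(Q\alpha Q)^2$. The trace of a positive even power of a matrix of $1$-forms is zero. Hence $\tr S^k=0$ for all $k\geq1$, and
\[\det(u^2+S^2)=u^{2\ell}\qquad(u\in\R).\]
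Replace $\cR$ in \eqref{Pf} by a variable $\rho\in\mathfrak{so}(d)$. The resulting polynomial in $\rho$ is $SO(d)$-invariant, so we may assume that $\rho$ is a sum of $2\times2$ blocks with non-zero parameters $u_1,\dots,u_{\lfloor d/2\rfloor}$, together with a zero $1\times1$ block if $d$ is odd. A $2\times2$ block contributes the factor
\[\Pf\begin{pmatrix}S&u\\-u&S\end{pmatrix}.\]
This factor is $\pm u^\ell$ plus a nilpotent form, and its square is $\det(u^2+S^2)=u^{2\ell}$. So it equals $\pm u^\ell$. The zero block contributes $\Pf(S)$.

Thus \eqref{Pf} has degree $0$ along $\Sigma$ if $d$ is even and degree $\ell$ if $d$ is odd. But $\dim\Sigma=m-1=\ell+n-2>\ell$, so its integral over $\Sigma$ is zero.
\end{proof}

\subsection{Construction of propagators}

Fix a connection on the principal $K$-bundle $P$ and a model $(\phi,F)$. Let $\psi$ be the angular form of $W=T_\pi E$. Let $\Delta_\phi$ be the image of the flat section $\Delta$ under the chain map
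\[\phi^{\otimes2}:\Omega(B;\cH\otimes\cH)\to\Omega(E\times_BE).\]
For a form $\alpha$ on $\FM_E[2]$, define an $\Omega(B)$-linear functional $q(\alpha)$ on $\Omega(B;\cH\otimes\cH)$ by
\[q(\alpha)(x\otimes y)=\int_1\int_2\alpha\wedge\phi(x)_1\wedge\phi(y)_2 .\]

\begin{defn}
A \emph{propagator} is a $(-1)^d$-symmetric form $\varphi\in\Omega^{d-1}(\FM_E[2])$ with
\[\dd\varphi=-\Delta_\phi,\qquad \varphi|_\partial=\psi+\eta\ \text{ for some }\eta\in\Omega^{d-1}(E),\qquad q(\varphi)=0.\]
A \emph{datum} for $E$ consists of a connection on $P$, a model and a propagator.
\end{defn}

It follows that $\dd\eta=e-\Delta_\phi|_E$, and that $\eta=0$ for odd $d$. Propagators of this kind go back to \cite{BC98}, and to \cite{Pr25} for framed families. Data pull back along smooth maps of bases.

\begin{prop}\label{prop:data}
Let $B_0\subset B$ be closed, possibly empty. Every datum over a neighbourhood of $B_0$ agrees near $B_0$ with a datum over $B$.
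\end{prop}

\begin{proof}
Extend the connection with a partition of unity and the model by Proposition \ref{prop:model}. Let $\Omega_\flat$ be the complex of forms on $\FM_E[2]$ whose restriction to the boundary is pulled back from $E$. The map $\Omega(E\times_BE)\to\Omega_\flat$ is a quasi-isomorphism. Indeed, both complexes surject onto $\Omega(E)$, and the map of kernels is a quasi-isomorphism by excision. The map $\phi^{\otimes2}$ is a quasi-isomorphism by (M1), the K\"unneth theorem and the filtration by degree along $B$.

On $\Omega_\flat$ the map $q$ is a chain map, up to the sign convention for the dual complex, because a form pulled back from $E$ has zero integral along $S^{d-1}$. By (M3), $q\circ\phi^{\otimes2}$ is an isomorphism. Therefore
\[\mathcal N=\Omega_\flat\cap\ker q\]
is acyclic. The same holds over every open subset of $B$.

Choose a form $\varphi'$ with $\varphi'|_\partial=\psi$, and subtract an element of the image of $\phi^{\otimes2}$ so that $q(\varphi')=0$. Then $\dd\varphi'\in\Omega_\flat$. Apply \eqref{stokes} to $\varphi'\wedge\phi(x)_1\wedge\phi(y)_2$. The terms involving $Dx$ and $Dy$ vanish since $q(\varphi')=0$. The outward normal points towards the diagonal, so the boundary sphere carries the opposite of its standard orientation. We obtain
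\[q(\dd\varphi')(x\otimes y)=-\int\phi(x)\wedge\phi(y)=-\langle x,y\rangle .\]
By \eqref{Delta} and (M3), the closed form $\dd\varphi'+\Delta_\phi$ lies in $\mathcal N$. It therefore equals $\dd\beta$ for some $\beta\in\mathcal N$. The $(-1)^d$-symmetrization $\varphi$ of $\varphi'-\beta$ is a propagator.

Near $B_0$, the given propagator differs from $\varphi$ by a closed element of $\mathcal N$. This is $\dd\beta'$ for a $(-1)^d$-symmetric element $\beta'$ of $\mathcal N$ defined near $B_0$. For a cut-off function $\chi$ on $B$, the form $\varphi+\dd(\chi\beta')$ is the required propagator.
\end{proof}

\section{Graph characteristic classes}

\subsection{The partition function}

Choose a datum for $E$ and pull it back to $\tE\to\tB$, where $\cH$ is the trivial bundle with fibre $H$. Define $\omega:\Gra(V)\to\Omega(\FM_{\tE}[V])$ on $\CE(\fo)$ by $F_{\rm univ}\mapsto F$. On the other generators put
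\[c_v\mapsto c_v,\qquad x_v\mapsto\phi(x)_v,\qquad s_{uv}\mapsto\varphi_{uv}\ \ (u\neq v),\qquad s_{vv}\mapsto\eta_v,\]
where subscripts on the right denote pullback along forgetful maps. By (M2) and the definition of a propagator, $\omega$ is a $\Gamma$-equivariant map of cdgas.

\begin{thm}\label{thm:Z}
For every finite set $X$, evaluating formal integrals defines an equivariant map of cdgas
\[Z_E^X:\cA(X)\to\Omega(\Conf_X(\tE)),\qquad\int_V\gamma\mapsto\int_V\omega(\gamma).\]
The partition function $Z_E=Z_E^\emptyset$ commutes with pullback of data. The partition functions of two data, for the same or for concordant $K$-structures, are the restrictions to $0$ and $1$ of an equivariant map of cdgas $\cA\to\Omega(\tB\times\R)$.
\end{thm}

\begin{proof}
The iterated integral is a fibre integral along $\FM_{\tE}[X\sqcup V]\to\FM_{\tE}[X]$ over $\Conf_X(\tE)$, so it is a smooth form. The symbols $\int_v$ obey the same sign rules as the operators they denote. Hence $Z_E^X$ is well defined, and it is multiplicative by Fubini's theorem.

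To compare \eqref{stokes} with \eqref{diff}, consider the face of a subset $A$. On it, $\varphi_{uv}$ restricts to $\psi(y_v-y_u)+\eta$ for $u,v\in A$. All other factors of $\omega(\gamma)$ are pulled back from the configuration space in which $A$ is collapsed. If $|A|\geq3$, expand the product. Each term has zero integral by Theorem \ref{thm:vanish}.

If $A=\{u,v\}$ with $v$ internal, write $\int_V=\int_{V\setminus v}\int_v$. The restriction to the face is the substitution in the definition of $\Res_{v\to u}$, with $\sigma=\psi$. Integration over the sphere is $L_\sigma$, by Lemma \ref{lem:psi}. As the boundary orientation of the sphere is opposite to the standard one, the face contributes $+\int_{V\setminus v}\omega(\Res_{v\to u}\gamma)$ to $-\int_\partial\omega(\gamma)$. So $Z^X_E$ is a chain map.

Equivariance and naturality are clear. For the last claim, apply Proposition \ref{prop:data} to $E\times\R\to B\times\R$, with the two given data over $B\times(-\infty,0]$ and $B\times[1,\infty)$.
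\end{proof}

\subsection{The characteristic map}

Applying Theorem \ref{thm:Z} to $M$ itself, with the identity marking, gives a Maurer--Cartan element $z\in\fg$. For any bundle with fibre $(M,\tau)$ and any $b\in\tB$, the evaluation $z_b$ of $Z_E$ at $b$ is the partition function of $M$ for some datum and some $K$-structure concordant to $\tau$. By Theorem \ref{thm:Z} and Section \ref{sec:Lie},
\begin{equation}\label{orbit}
z_b\in\cU\cdot z\qquad\text{for all }b\in\tB .
\end{equation}
For the bundle over a point we have $\tB=\Gamma$, so \eqref{orbit} shows that the orbit $\cU\cdot z$ is $\Gamma$-stable.

The symmetric algebra on $\cG^0$ is the algebra of polynomial functions on $\fg^1$. Let $J$ be its ideal of functions that vanish on $\cU\cdot z$, and define
\[\cA_M=\cA/(\cG^{<0},J).\]
We are dividing by a dg ideal. Indeed, modulo $(\cG^{<0})$, the differential kills $\cG^{\leq-2}$ and sends $\cG^{-1}$ to the components of the Maurer--Cartan equation, which lie in $J$. It sends a function to its derivatives along the infinitesimal gauge transformations, and these preserve $J$. Thus $\cA_M$ is a non-negatively graded cdga with a $\Gamma$-action, and it depends only on the gauge class of $z$.

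\begin{prop}\label{prop:AM}
For any representative $z$ of the gauge class, translation by $z$ and restriction to $\fg_M=\fg^z\langle0\rangle$ define a quasi-isomorphism $\cA_M\to\CE(\fg_M)$.
\end{prop}

\begin{proof}
The map is the filtered colimit of the analogous maps for the $\fg_k$. So we may assume that $\fg$ is finite-dimensional and that $\cU$ is a unipotent algebraic group. Let $\cU_z$ be the stabilizer of $z$. Its Lie algebra is $\fg_M^0$. Orbits of unipotent groups on affine spaces are closed, so $\cA_M^0$ is the ring $\mathcal O(\cU/\cU_z)$ of polynomial functions on the orbit.

Filter both sides by the total degree in the generators of degree at least two. This filtration is finite in each degree. The map of associated graded complexes is a sum of restriction maps
\[\CE\big(\fg^0;\mathcal O(\cU/\cU_z)\otimes N\big)\longrightarrow\CE(\fg^0_M;N),\]
where the $N$ are the graded pieces of the symmetric algebra on $\cG^{\geq2}$. These are finite-dimensional algebraic $\cU$-modules. The left side is the complex of $\cU_z$-equivariant polynomial forms on $\cU$ with values in $N$, and the map restricts them to $\cU_z$. A Malcev basis gives a $\cU_z$-equivariant polynomial isomorphism $\cU\cong\R^r\times\cU_z$. So the map is a quasi-isomorphism by the polynomial Poincar\'e lemma.
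\end{proof}

\begin{thm}\label{thm:I}
The partition function factors through $\cA_M$. It induces a ring homomorphism $I:H^*(\Gamma;\cA_M)\to H^*(B)$ that is independent of the datum, invariant under concordance of $K$-structures and natural under pullback. There is a first quadrant spectral sequence
\[E_2^{i,j}=H^i\big(\Gamma;H^j_{CE}(\fg_M)\big)\Longrightarrow H^{i+j}(\Gamma;\cA_M).\]
For $K=SO(d)$ the maps $I$ come from a homomorphism to $H^*(B\Diff^+(M))$.
\end{thm}

\begin{proof}
The map $Z_E$ kills $\cG^{<0}$ for degree reasons, and it kills $J$ by \eqref{orbit}. A partition of unity shows that each $\Omega^k(\tB)$ is an acyclic $\Gamma$-module, so $H^*(\Gamma;\Omega(\tB))=H^*(B)$. This defines $I$. The homotopies of Theorem \ref{thm:Z} are themselves partition functions, so they also factor through $\cA_M$. Integration over $[0,1]$ turns them into equivariant chain homotopies. This gives independence of choices, and naturality follows. The spectral sequence is the hypercohomology spectral sequence combined with Proposition \ref{prop:AM}.

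For the last claim, note that the real cohomology of a space is the limit of the cohomology of the finite complexes mapping to it. Every finite complex is homotopy equivalent to a manifold, and homotopy classes of maps from a manifold to $B\Diff^+(M)$ classify smooth oriented bundles.
\end{proof}

\subsection{Comparison and examples}

If the monodromy is trivial, a section of $\tB\to B$ gives a map $\cA_M\to\Omega(B)$, and hence a map $H^*_{CE}(\fg_M)\to H^*(B)$. Prigge works with graphs whose vertices have valence at least three, where decorations of positive degree count towards the valence. We now check that allowing all valences loses nothing.

Assume that $K=1$, that $M$ is connected and that $d\geq3$. Up to sign conventions, $\fg$ is then the Lie algebra of \cite[Thm~A]{Pr25}, and the models and propagators used there form a datum. Call a connected graph \emph{low} if it has a vertex of valence at most two, and let $\mathcal L\subset\cG$ be the span of the low graphs. As in \cite[Sect.~6]{Pr25}, which uses \cite[Prop.~46]{CW23}, we can choose $z$ in its gauge class so that it vanishes on low graphs with an edge and satisfies $z(\int_vx_vy_v)=\langle x,y\rangle$. The annihilator $\fg^{\geq3}$ of $\mathcal L$ is a dg Lie subalgebra of $\fg^z$, and the Lie algebra of \cite[Thm~B]{Pr25} is $\fg^{\geq3}\langle0\rangle$.

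\begin{prop}\label{prop:compare}
The restriction $\CE(\fg_M)\to\CE(\fg^{\geq3}\langle0\rangle)$ is a quasi-isomorphism. For trivial monodromy it identifies our map $H^*_{CE}(\fg_M)\to H^*(B)$ with Prigge's.
\end{prop}

\begin{proof}
We use the usual argument for removing vertices of low valence, as in \cite{CW23}. Give $\cG$ the differential linearized at $z$. We claim that the subcomplex $\mathcal L$ has no cohomology in degrees $\geq0$.

A connected graph with a vertex of valence $\geq3$ has a \emph{core}, obtained by erasing all strings of vertices of valence $\leq2$. The core has edges and hairs labelled by $H$, where a string that ends in an undecorated vertex gives a hair labelled $1$. The graphs without a core are the chains and the wheels. Filter by three times the number of core edges plus the number of hairs, with the chains and then the wheels at the bottom. On the associated graded, the differential only shortens strings.

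An edge with $k$ inserted vertices has $k+1$ contractions, with alternating signs. A hair with $k$ inserted vertices has $k$ contractions. The last of them is cancelled by the term that cuts off the end vertex and evaluates it by $z$. A chain with $k$ vertices has $k-1$ contractions and two such cuts. In each case the differential sends length $2j$ to $\pm$ length $2j-1$ for $j\geq1$, and it sends odd lengths to zero. Hence the complex of strings of positive length is acyclic. The part of the associated graded with a given core is the space of coinvariants, under the automorphisms of the core, of a tensor product of string complexes. In $\mathcal L$ at least one string has positive length, so only the wheels can contribute cohomology. A wheel with $k$ vertices has degree $-k$, which proves the claim.

The restriction is therefore a map of connected Sullivan algebras that is a quasi-isomorphism on generators. It induces an isomorphism of their minimal factors \cite[Thm~14.9]{FHT}, so it is a quasi-isomorphism. By its construction, Prigge's map composed with $\cA\to\CE(\fg^{\geq3}\langle0\rangle)$ is homotopic to $Z_E$. Evaluated at any point, this homotopy lies in the gauge orbit of $z$. So it factors through $\cA_M$, and the two maps agree on $H^*(\cA_M)$.
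\end{proof}

\begin{prop}\label{prop:examples}
Let $K=SO(d)$.
\begin{itemize}
\item[(i)] For $c\in H^*(BSO(d))$, the class $\kappa_c=\int c(T_\pi E)$ lies in the image of $I$. For $M=\#^g(S^n\times S^n)$ with $n\neq2$, the map $I$ is onto in a range of degrees that tends to infinity with $g$.
\item[(ii)] For $M=T^d$, the composite of $I$ with the restriction to $H^*(B(T^d\rtimes SL_d(\Z)))$ is onto. For $d\leq3$, the map $I$ itself is onto.
\end{itemize}
\end{prop}

\begin{proof}
(i) The graph $\int_vc_v$ is a $\Gamma$-invariant cocycle, and $Z_E$ sends it to a representative of $\kappa_c$. For the manifolds in question, the $\kappa_c$ generate the cohomology of $B\Diff^+(M)$ in such a range, by \cite{MW07} for $n=1$ and by \cite{GRW} for $n\geq3$.

(ii) Here $\Gamma=SL_d(\Z)$. An element $x\in H^1$ defines the functional $f\mapsto fx\in H^0=\R$ on $\fo^{-1}$. This is a cocycle of degree two in $\cA$, since $\fo^{-1}$ contains no non-zero commutators. We obtain an equivariant map $S\to\cA_M$ from the polynomial algebra $S$ on a copy of $H^1$ in degree two. Up to sign, $Z_E$ sends the generator $x$ to $Fx\in\Omega^2(\tB)$. This form represents the transgression of $x$, because $\pi^*(Fx)=\dd\phi(x)$.

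Take for $B$ a manifold with a highly connected map to $B(T^d\rtimes\Gamma)$. Then $\tB$ approximates $BT^d$, whose cohomology is polynomial on the transgressions. So $S\to\Omega(\tB)$ is an equivariant quasi-isomorphism in a range, and $H^*(\Gamma;S)\to H^*(B)$ is an isomorphism in a range. The range can be made arbitrarily large. Finally, $T^d\rtimes SL_d(\Z)\to\Diff^+(T^d)$ is a homotopy equivalence for $d\leq3$ \cite{EE69,Ha76,Ha83}.
\end{proof}

\begin{rem}
The space $B\Diff^+(T^2)$ has non-zero cohomology in infinitely many odd degrees \cite{Mo87}. These classes are not polynomials in the $\kappa_c$, and they vanish on all bundles with trivial monodromy. So the group cohomology in Theorem \ref{B} contributes classes that cannot be seen under the earlier assumptions.
\end{rem}

\section{Connection to fibrewise configuration spaces}

The $\cA$-module $\cA(X)$ is free on the graphs in which every component meets $X$. Put $\cB(X)=\Omega(\tB)\otimes_\cA\cA(X)$, where $\cA$ acts on $\Omega(\tB)$ through $Z_E$. For a point as base, the following result is a variant of the main theorem of \cite{CW23}. We give a direct proof by an explicit homotopy.

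\begin{thm}\label{thm:model}
The maps $\cB(X)\to\Omega(\Conf_X(\tE))$ induced by $Z_E^X$ are $\Gamma$-equivariant quasi-isomorphisms of $\Omega(\tB)$-algebras, natural for injections of finite sets.
\end{thm}

\begin{proof}
Only the quasi-isomorphism needs proof. We use induction on $|X|$, the case $X=\emptyset$ being trivial. Let $X'=X\sqcup\{*\}$, and let $Y$ be the finite-dimensional space spanned by the $x_*$ for $x\in H$ and the $s_{*u}$ for $u\in X$. Then $\cB(X)\otimes Y$ is a subcomplex of $\cB(X')$. Consider the factorization
\begin{equation}\label{LH}
\cB(X)\otimes Y\longrightarrow\Omega(\Conf_X(\tE))\otimes Y\longrightarrow\Omega(\Conf_{X'}(\tE)).
\end{equation}
The differential lowers the finite filtration $H^0\subset H^{\leq1}\subset\dots\subset H\subset Y$. So the first map is a quasi-isomorphism, by the induction hypothesis.

The second map comes from a map of complexes of fine sheaves on $\Conf_X(\tE)$, so it suffices to check it over balls. By homotopy invariance it then suffices to check it over a single configuration $\xi\subset E_b$. There it is a map $Y\to\Omega(E_b\setminus\xi)$. It sends $H$ to representatives of $H^*(E_b)$. It sends $s_{*u}$ to a form whose integral over a shrinking sphere tends to $\pm1$ at $\xi_u$ and to $0$ at the other points of $\xi$. By the long exact sequence of the pair $(E_b,E_b\setminus\xi)$, it is a quasi-isomorphism. Hence so is the composite \eqref{LH}.

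It remains to show that the inclusion $\cB(X)\otimes Y\subset\cB(X')$ is onto in cohomology. It is then an isomorphism in cohomology, since \eqref{LH} factors through it, and the theorem follows.

For $a\in\cA(X')$, let $a(v)$ be obtained by renaming $*$ as $v$, and put
\[h(a)=\int_vs_{*v}\,a(v)\in\cA(X').\]
Thus the old vertex $*$ becomes internal and is joined by an edge to a new vertex $*$. The operator $h$ is $\cA$-linear of degree $-1$, so it acts on $\cB(X')$. We have $\Res_{v\to*}(s_{*v}a(v))=a$, because $\lambda_0=0$ and $\lambda_1=1$. Formula \eqref{diff} therefore gives
\[(-1)^d(\dd h+h\dd)(a)=a-\int_v\Delta_{*v}\,a(v)+\sum_{u\in X}\pm\,s_{*u}\Res_{v\to u}a(v).\]
The last two terms lie in $\cA(X)\otimes Y$. So every cocycle of $\cB(X')$ is cohomologous to a cocycle of $\cB(X)\otimes Y$.
\end{proof}

\appendix
\section{Signs in the graph complex}\label{app}

We verify that \eqref{diff} makes $\cA(X)$ a cdga.

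Only odd powers of $\sigma$ contribute to a residue. Hence $\Res_{u\to v}=(-1)^d\Res_{v\to u}$ after renaming the surviving vertex. Since $\int_u\int_v=(-1)^d\int_v\int_u$, each summand of \eqref{diff} is independent of the choice of $v$. Formula \eqref{diff} is obtained by moving $\dd$ past the integral signs with the Koszul rule, and replacing one $\int_v$ at a time by $(-1)^d\Res_{v\to u}$. It is a derivation, because a residue between internal vertices of different factors vanishes, as $\lambda_0=0$.

If we set $\dd\sigma=-e_u$, the substitution in the definition of the residue is a map of cdgas, and $L_\sigma\dd=(-1)^{d-1}\dd L_\sigma$. Thus $\Res\circ\,\dd=(-1)^{d-1}\dd\circ\Res$, and the terms of $\dd^2$ with exactly one residue cancel. Residues for disjoint pairs commute up to $(-1)^{d-1}$, while the corresponding integral signs commute up to $(-1)^d$. So these terms cancel as well.

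The remaining terms merge three vertices $1,2,3$, of which at most one is external. Cyclic permutations of $\int_1\int_2\int_3$ introduce no sign. So we must show that the sum of $\Res_{2\to1}\Res_{3\to2}$ over the cyclic permutations of $1,2,3$ vanishes, after identifying the surviving vertices. By the symmetry of the residue, the same identity covers the case of an external vertex.

Write an element as a polynomial $f$ in
\[s_{12}-s_{11},\qquad s_{23}-s_{11},\qquad s_{31}-s_{11},\]
with coefficients in the other generators. The three double substitutions agree on these coefficients. With $\varepsilon=(-1)^d$, the sum in question is
\[L_{\sigma'} L_\sigma\big(f(\sigma',\sigma,\varepsilon\sigma')+f(\varepsilon\sigma',\sigma',\sigma)+f(\sigma,\varepsilon\sigma',\sigma')\big).\]
For even $d$ only quadratic monomials matter, and each gives $\sigma'\sigma+\sigma'\sigma'+\sigma\sigma'=0$. For odd $d$ we have $L_\sigma g=(g(r)-g(-r))/2r$, where $r$ is a formal square root of $p/4$. The sum is then a linear combination of the values $f(\pm r,\pm r,\pm r)$ at the six non-constant sign patterns. Each pattern occurs exactly twice, with opposite coefficients. Hence $\dd^2=0$.

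\end{document}
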